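\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Elementary proofs of the strong law and of convergence for heterogeneous semi-infinite exclusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menshikov, Popov and Wade proved that, in a stable semi-infinite exclusion system with particle-dependent rates, all particles share an explicit asymptotic speed and the gaps converge to independent geometric variables. We give short, self-contained proofs of both statements. The strong law follows from a discrete maximum principle applied to a single trajectory, with no coupling, finite subsystem, or stationary distribution. The convergence proof needs stationary distributions only for countable Markov chains. For bounded rates, outside the positive recurrent case, the same arguments apply to every initial configuration.
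\end{abstract}

\noindent
{\em Key words:} Exclusion process, Jackson network, busy time, maximum principle, strong law of large numbers.

\medskip
\noindent
{\em AMS Subject Classification:} 60K35 (Primary), 60J27, 60K25 (Secondary).

\section{Introduction and main results}

\subsection{Definition of the model}
\label{sec:model}

When the particles of an exclusion process have different jump rates, blocking can force them to travel together at a common speed. Menshikov, Popov and Wade~\cite{mpw} identified this speed, and the limit law of the gaps, for systems with a first particle but no last one. This paper gives simpler proofs of their results.

Particles labelled by $\N=\{1,2,\ldots\}$ occupy sites $X_1(t)<X_2(t)<\cdots$ of $\Z$. Particle $k$ carries two Poisson clocks, of rates $a_k,b_k\in(0,\infty)$, and all clocks are independent. It steps left when the first rings and right when the second rings, provided the target site is vacant. Write
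\[
\eta_k(t):=X_{k+1}(t)-X_k(t)-1\in\ZP:=\{0,1,\ldots\}
\]
for the number of \emph{holes} in gap $k\in\N$, and regard the half-line to the left of particle~$1$ as gap~$0$, with $\eta_0\equiv\infty$. Then the $a_k$-clock moves a hole from gap $k-1$ to gap $k$, and the $b_k$-clock moves one from gap $k$ to gap $k-1$, whenever there is a hole to move. A configuration is \emph{finite} if $\sum_{k\geq1}\eta_k<\infty$. We work under either of two hypotheses.
\begin{description}
\item[(F)] $\sum_k 1/a_k=\infty$, and $X(0)$ is finite.
\item[(B)] $\sup_k(a_k+b_k)<\infty$, and $X(0)$ is arbitrary.
\end{description}
The initial configuration may be random, if it is independent of the clocks.

As in~\cite[\S2.2]{mpw}, the clocks determine the process for all time. Under~(F), for large $k$, the first move of particle $k$ is to the left and comes after the first move of particle $k-1$. The delays between these first moves dominate independent exponential variables of rates $a_k$, whose sum is a.s.\ infinite. So only finitely many particles move in bounded time. Under~(B), for each $T$, a.s.\ infinitely many particles have no ring in $[0,T]$, and they cut the system into finite blocks.

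\subsection{Stability, strong law, and convergence}

For a real sequence $f=(f_k)_{k\geq0}$ and $k\in\N$, set
\[
J_kf:=b_kf_k-a_kf_{k-1}.
\]
This is the mean drift of particle $k$ if each gap $j$ is non-empty for a fraction $f_j$ of the time. Define $\alpha$ and $\beta$ by $\alpha_0=1$, $\beta_0=0$, and $J_k\alpha=0$, $J_k\beta=1$ for all $k\in\N$. Explicitly,
\[
\alpha_k=\frac{a_1\cdots a_k}{b_1\cdots b_k},\qquad
\beta_k=\frac1{b_k}+\frac{a_k}{b_kb_{k-1}}+\cdots+\frac{a_k\cdots a_2}{b_k\cdots b_1}.
\]
Dividing $b_k\beta_k=a_k\beta_{k-1}+1$ by $b_k\alpha_k=a_k\alpha_{k-1}$ and summing gives
\begin{equation}
\label{eq:ratio}
\frac{\beta_k}{\alpha_k}=\sum_{j=1}^k\frac1{a_j\alpha_{j-1}}.
\end{equation}
Hence $-\alpha_k/\beta_k$ increases strictly, from $-a_1$ at $k=1$, to a limit $v_0\leq0$. The sequence $\rho:=\alpha+v_0\beta$ therefore satisfies
\begin{equation}
\label{eq:rho}
\rho_0=1,\qquad \rho_k>0,\qquad J_k\rho=v_0,\qquad \lim_{k\to\infty}\rho_k/\beta_k=0.
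\end{equation}
The stability hypothesis is the following.
\begin{description}
\item[(S)] $\rho_k<1$ for every $k\in\N$.
\end{description}
This is equivalent to the hypothesis $\mathcal V\neq\emptyset$ of~\cite{mpw}, which asks for some $v$ with $0<\alpha_k+v\beta_k<1$ for all $k\in\N$. Indeed, the first inequality forces $v\geq v_0$, and then the second gives~(S). For the converse, take $v=v_0$.

\begin{theorem}[Strong law]
\label{thm:slln}
Assume \textup{(S)}. Suppose either that \textup{(F)} holds, or that \textup{(B)} holds and $\sum_k\alpha_k=\infty$. Then, a.s., $X_k(t)/t\to v_0$ as $t\to\infty$, for every $k\in\N$.
\end{theorem}

Under (S), let $\nu_\rho$ be the product measure on $\ZP^\N$ whose $k$th marginal gives mass $(1-\rho_k)\rho_k^n$ to $n$.

\begin{theorem}[Convergence: summable case]
\label{thm:finite}
Assume \textup{(S)}, \textup{(F)}, and $\sum_k\alpha_k<\infty$. Then $\rho=\alpha$, and the law of $\eta(t)=(\eta_k(t))_{k\in\N}$ converges to $\nu_\alpha$ in total variation.
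\end{theorem}

\begin{theorem}[Convergence: bounded rates]
\label{thm:local}
Assume \textup{(S)}, \textup{(B)}, and at least one of the following:
\textup{(a)}~$X(0)$ is finite;
\textup{(b)}~$\IP(\eta_k(0)>0)\leq\rho_k$ for all $k\in\N$;
\textup{(c)}~$\sum_k\alpha_k=\infty$.
Then, for each finite $A\subset\N$ and each $m\in\ZP^A$,
\[
\lim_{t\to\infty}\IP\bigl(\eta_k(t)=m_k\text{ for all }k\in A\bigr)=\prod_{k\in A}(1-\rho_k)\rho_k^{m_k}.
\]
\end{theorem}

These three statements contain Theorems 1.9, 1.12 and 1.14 of~\cite{mpw}, respectively. Note that (b) holds for any initial law dominated by $\nu_\rho$.

\begin{remark}
When $\sum_k\alpha_k=\infty$ and the rates are bounded, Theorems~\ref{thm:slln} and~\ref{thm:local} put no restriction on $X(0)$. This covers the case $v_0<0$ (see Lemma~\ref{lem:growth}), as predicted in~\cite[Remarks~1.2(ii)]{left}. For bounded rates it also confirms the speed conjectured in~\cite[Remarks~5.2]{mpw} for a transient or null-recurrent customer walk, that is, for $\sum_k a_{k+1}\alpha_k=\infty$.
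\end{remark}

\begin{example}[Dog and sheep]
Take $a_1=a\in(0,1)$ and all other rates equal to $1$, as in~\cite[Example~1.18]{mpw}. Then $\alpha_k=a$ and $\beta_k=k$ for $k\in\N$, so $v_0=0$ and $\rho_k=a$. From any starting configuration, every particle has speed zero and the gaps converge in law to i.i.d.\ geometric variables.
\end{example}

\subsection{Discussion and related literature}

The gaps form a Jackson network of queues~\cite{jackson}, a correspondence exploited by Kipnis~\cite{kipnis}. In~\cite{mpw}, the strong law is obtained by coupling the process with two families of finite systems and applying the strong law for finite stable clouds from~\cite{mmpw}, which rests on the ergodic theory of Jackson networks. Local convergence uses, in addition, the invariance of $\nu_\rho$ for the infinite system, established by time reversal following Ferrari and Fontes~\cite{ff}, and a conditioning argument for finite initial states. The sequel~\cite{left} quotes these theorems, and observes that the side condition in~\cite[Theorem~1.9]{mpw} is automatic for bounded rates. The recent study~\cite{re} of random rates, which treats arbitrary initial states in regimes where all clouds are finite, also combines couplings with~\cite{mmpw}.

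Our proof of the strong law uses none of this. Once the process is constructed, its only probabilistic input is that a compensated jump process with bounded rate is $o(t)$. The lower and upper limiting fractions of time for which the gaps are non-empty satisfy opposite difference inequalities, and one maximum principle shows that both equal $\rho$. Pathwise analysis through busy times is classical for finite networks, see Chen and Mandelbaum~\cite{cm}, and looking back to the last time a queue was empty is a standard device in sample-path queueing theory~\cite{es}. The point here is that the growth condition $\rho_k=o(\beta_k)$ can stand in for the missing right-hand boundary.

For convergence we keep the two truncations of~\cite[Proposition~4.7]{mpw}, and prove what we need about them. In~\cite{mpw} the upper truncation serves only for the strong law; comparison with networks bounded by sources is also used for disordered zero-range processes by Bahadoran \emph{et al.}~\cite{bmrs}. The simplification is a dichotomy: for bounded rates, either the two truncations have the same limit, or the process is a positive recurrent reversible chain on finite configurations. This removes both the infinite-volume invariance theorem and the conditioning argument.

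\subsection{Outline of the paper}

Section~\ref{sec:traffic} contains two lemmas on sequences. Section~\ref{sec:convergence} proves Theorems~\ref{thm:finite} and~\ref{thm:local}. Section~\ref{sec:slln} proves Theorem~\ref{thm:slln}, and does not depend on Section~\ref{sec:convergence}.

\section{The traffic equation and a maximum principle}
\label{sec:traffic}

For $k\in\N$, write
\[
\Delta_kf:=J_{k+1}f-J_kf=a_kf_{k-1}+b_{k+1}f_{k+1}-(b_k+a_{k+1})f_k.
\]
Every sequence $f=\alpha+v\beta$ has $J_kf\equiv v$, and so solves the \emph{traffic equation} $\Delta_kf=0$.

\begin{lemma}
\label{lem:growth}
\textup{(i)} If $\sum_k1/a_k=\infty$ and one of $\alpha,\beta$ is bounded, then $v_0=0$ and $\rho=\alpha$.

\textup{(ii)} If $\sup_kb_k<\infty$ and $\sum_k\alpha_k=\infty$, then $\beta$ is unbounded.
\end{lemma}

\begin{proof}
(i) Since $\alpha_k\leq a_1\beta_k$ for $k\in\N$, in both cases $\alpha$ is bounded. So the sum in~\eqref{eq:ratio} diverges.

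(ii) For $k\geq2$,
\[
\frac{\alpha_k/\beta_k}{\alpha_{k-1}/\beta_{k-1}}=\frac{a_k\beta_{k-1}}{b_k\beta_k}=1-\frac1{b_k\beta_k}.
\]
If $\beta$ were bounded, then $\alpha_k/\beta_k$, and hence $\alpha_k$, would decay geometrically.
\end{proof}

The next lemma is a discrete principle of Phragm\'en--Lindel\"of type.

\begin{lemma}[Maximum principle]
\label{lem:max}
Suppose that $f_0=0$, that $\Delta_kf\geq0$ whenever $f_k>0$, and that $\liminf_{k\to\infty}f_k/\beta_k\leq0$. Then $f_k\leq0$ for all $k$.
\end{lemma}

\begin{proof}
Otherwise, let $n\geq1$ be the first index with $f_n>0$. Then $J_nf>0$, so for some $\eps>0$ the inequalities
\[
J_kf\geq\eps\quad\text{and}\quad f_k\geq\eps\beta_k
\]
hold at $k=n$. If they hold at $k$, then $f_k>0$, so $J_{k+1}f\geq J_kf\geq\eps$ and
\[
b_{k+1}f_{k+1}=J_{k+1}f+a_{k+1}f_k\geq\eps(1+a_{k+1}\beta_k)=\eps b_{k+1}\beta_{k+1}.
\]
Thus $f_k/\beta_k\geq\eps$ for all $k\geq n$, a contradiction.
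\end{proof}

\section{Domination and convergence}
\label{sec:convergence}

We use one textbook fact~\cite[Theorem~3.6.2]{norris}. If an irreducible, non-explosive Markov chain on a countable set has generator $Q$, and $\pi Q=0$ for a probability measure $\pi$, then from any initial state its law converges to $\pi$ pointwise, and hence in total variation. The chains below are irreducible because holes can be inserted and removed one at a time through gap~$0$.

\subsection{The summable case}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Lemma~\ref{lem:growth}(i) gives $\rho=\alpha$. By the Borel--Cantelli lemma, $\nu_\alpha$ is carried by the countable set of finite configurations, on which $\eta$ is a non-explosive chain. Moving a hole from gap $k-1$ to gap $k$ multiplies the $\nu_\alpha$-mass of a state by $\alpha_k/\alpha_{k-1}=a_k/b_k$. This move has rate $a_k$ and its reverse has rate $b_k$. So detailed balance holds, and $\nu_\alpha Q=0$.
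\end{proof}

\subsection{Comparison with finite systems}

Fix $N\geq2$. For $\theta\in\{0,1\}$, let $\eta^{N,\theta}$ be the chain on gaps $1,\ldots,N-1$ that has the same initial values as $\eta$ and uses the clocks of particles $1,\ldots,N$, but in which gap $N$ is held at $0$ if $\theta=0$ and at $\infty$ if $\theta=1$. Then
\begin{equation}
\label{eq:sandwich}
\eta^{N,0}_k(t)\leq\eta_k(t)\leq\eta^{N,1}_k(t),\quad\text{for } 0\leq k\leq N\text{ and }t\geq0.
\end{equation}
This is trivial for $k\in\{0,N\}$. For other $k$ it follows by induction over the rings: if a ring moves a hole in only one of two ordered configurations, it does so in the larger, from a gap that is empty in the smaller.

Put $v_N^\theta:=(\theta-\alpha_N)/\beta_N$. The following computation is Jackson's~\cite{jackson}.

\begin{lemma}
\label{lem:jackson}
Let $r:=\alpha+v_N^\theta\beta$, and suppose that $0<r_k<1$ for $0<k<N$. Then the law of $\eta^{N,\theta}(t)$ converges to $\pi(z):=\prod_{0<k<N}(1-r_k)r_k^{z_k}$.
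\end{lemma}

\begin{proof}
The chain has bounded rates, and $r_0=1$, $r_N=\theta$. Divided by $\pi(z)$, the probability flows out of and into a state $z\in\ZP^{N-1}$ are, respectively,
\[
a_1+b_Nr_N+\sum_{k:\,z_k>0}(b_k+a_{k+1})
\quad\text{and}\quad
b_1r_1+a_Nr_{N-1}+\sum_{k:\,z_k>0}\frac{a_kr_{k-1}+b_{k+1}r_{k+1}}{r_k}.
\]
Here outgoing moves are listed by the gap that loses a hole ($0$, $N$, or $k$), and incoming moves by the gap that gains one. The sums agree because $\Delta_kr=0$, and the remaining terms agree because $J_1r=J_Nr$.
\end{proof}

\subsection{Proof of local convergence}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that $\sum_k\alpha_k<\infty$, so that $\rho=\alpha$ and (a) or (b) holds. In case (b) the Borel--Cantelli lemma shows that $X(0)$ is a.s.\ finite. In either case, Theorem~\ref{thm:finite} applies.

Now suppose that $\sum_k\alpha_k=\infty$, so that $\beta$ is unbounded by Lemma~\ref{lem:growth}(ii). Recall that $v_N^0=-\alpha_N/\beta_N$ increases strictly to $v_0$. By (S), the numbers
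\[
v_N^1=v_0+\frac{1-\rho_N}{\beta_N}
\]
all exceed $v_0$, and their infimum is $v_0$. So there are infinitely many \emph{record} indices $N$, meaning that $v_N^1<v_k^1$ for all $0<k<N$, and $v_N^1\to v_0$ along them. For a record $N$ and $0<k<N$,
\[
v_k^0<v_N^0<v_N^1<v_k^1.
\]
The increasing function $v\mapsto\alpha_k+v\beta_k$ equals $0$ at $v_k^0$ and $1$ at $v_k^1$. Hence Lemma~\ref{lem:jackson} applies for both values of $\theta$.

Let $p(t):=\IP(\eta_k(t)\geq m_k\text{ for all }k\in A)$. By~\eqref{eq:sandwich}, for every record $N>\max A$,
\[
\prod_{k\in A}(\alpha_k+v_N^0\beta_k)^{m_k}\leq\liminf_{t\to\infty}p(t)\leq\limsup_{t\to\infty}p(t)\leq\prod_{k\in A}(\alpha_k+v_N^1\beta_k)^{m_k}.
\]
As $N\to\infty$ along records, both bounds tend to $\prod_{k\in A}\rho_k^{m_k}$. Inclusion--exclusion completes the proof.
\end{proof}

\section{Strong law of large numbers}
\label{sec:slln}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
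For $k\geq0$, define the busy time of gap $k$ and its limiting fractions by
\[
B_k(t):=\int_0^t\ind{\eta_k(s)>0}\,\mathrm ds,\qquad
\ell_k:=\liminf_{t\to\infty}\frac{B_k(t)}t,\qquad
u_k:=\limsup_{t\to\infty}\frac{B_k(t)}t.
\]
Thus $0\leq\ell_k\leq u_k\leq1$ and $\ell_0=u_0=1$.

Particle $k$ steps right at rate $b_k\ind{\eta_k>0}$ and left at rate $a_k\ind{\eta_{k-1}>0}$. So $M_k(t):=X_k(t)-X_k(0)-J_kB(t)$ is a martingale, with $\IE[M_k(t)^2]\leq(a_k+b_k)t$. Doob's inequality gives $\IP(\sup_{t\leq2^n}|M_k(t)|>\eps2^n)\leq(a_k+b_k)\eps^{-2}2^{-n}$ for each $\eps>0$. By the Borel--Cantelli lemma, a.s., for all $k\in\N$,
\begin{equation}
\label{eq:position}
X_k(t)=b_kB_k(t)-a_kB_{k-1}(t)+o(t).
\end{equation}
Subtracting consecutive equations,
\begin{equation}
\label{eq:gap}
\eta_k(t)+(b_k+a_{k+1})B_k(t)=a_kB_{k-1}(t)+b_{k+1}B_{k+1}(t)+o(t).
\end{equation}
Fix such a trajectory; the rest of the argument is deterministic. We show that $u\leq\rho\leq\ell$. Then~\eqref{eq:position} gives $X_k(t)/t\to J_k\rho=v_0$, as required.

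\smallskip
\emph{Lower bound.} Suppose that $\ell_k<1$, so that the set $E:=\{s:\eta_k(s)=0\}$ is unbounded. For large $t$, choose $s\in E\cap[0,t]$ within distance $1$ of the supremum of $E\cap[0,t]$. Then $s\to\infty$ as $t\to\infty$. Gap $k$ is empty for at most one unit of time in $[s,t]$, so
\[
1-\frac{B_k(t)}t\leq\frac{s-B_k(s)+1}t\leq1-\frac{B_k(s)}s+\frac1s.
\]
It follows that $B_k(s)/s\to\ell_k$ along some sequence of times $s\to\infty$ in $E$. Dividing~\eqref{eq:gap} by the time along this sequence gives $(b_k+a_{k+1})\ell_k\geq a_k\ell_{k-1}+b_{k+1}\ell_{k+1}$. We have shown that
\begin{equation}
\label{eq:super}
\Delta_k\ell\leq0\quad\text{whenever }\ell_k<1.
\end{equation}
Take $f=\rho-\ell$. If $f_k>0$, then $\ell_k<1$ by (S), so $\Delta_kf=-\Delta_k\ell\geq0$. Also $f_k/\beta_k\leq\rho_k/\beta_k\to0$ by~\eqref{eq:rho}. Lemma~\ref{lem:max} yields $\rho\leq\ell$.

\smallskip
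\emph{Upper bound.} Since $\eta_k(t)\geq0$, dividing~\eqref{eq:gap} by $t$ and taking upper limits gives
\begin{equation}
\label{eq:sub}
\Delta_ku\geq0\quad\text{for all }k\in\N.
\end{equation}
If $\beta$ is unbounded, Lemma~\ref{lem:max} applies to $f=u-\rho\leq1$ and yields $u\leq\rho$.

If $\beta$ is bounded, Lemma~\ref{lem:growth} shows that we are in case (F) and that $\rho=\alpha$. There is then a constant $c$ such that, for each $t$, $X_n(t)=X_n(0)=n+c$ for all large $n$. Hence $X_k(t)\leq k+c$ for all $k$ and $t$. Now~\eqref{eq:position} gives $b_ku_k\leq a_ku_{k-1}$, so $u\leq\alpha=\rho$ by induction.
\end{proof}

\begin{remark}[Unstable systems]
The same proof gives the speeds when (S) is dropped from Theorem~\ref{thm:slln}; compare~\cite[Remark~1.5]{mpw}. Consider the semi-infinite version of the traffic equation of Goodman and Massey~\cite{gm},
\[
r_0=1,\qquad r_k=\min\Bigl\{1,\frac{a_kr_{k-1}+b_{k+1}r_{k+1}}{b_k+a_{k+1}}\Bigr\}\quad\text{for }k\in\N.
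\]
Iterating from $(1,0,0,\ldots)$ gives sequences that stay below $\rho$ and increase to the least non-negative solution $r$. Thus $r\leq\rho$ and $\Delta_kr\geq0$, with $\Delta_kr=0$ if $r_k<1$. By~\eqref{eq:super}, Lemma~\ref{lem:max} applies to $r-\ell$. By~\eqref{eq:sub} and the bound $u\leq\rho$, whose proof did not use (S), it also applies to $u-r$. Hence $X_k(t)/t\to J_kr$, a.s., for every $k\in\N$.
\end{remark}

\end{document}
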